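\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\git}{/\!\!/}

\title{Cohomology of singular GIT quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rational cohomology ring and the weight filtration of an arbitrary GIT quotient of a smooth projective variety, with no assumption on strictly semistable points. The answer is the cohomology of a finite complex indexed by chains of subtori. For a quotient of a projective space, this complex is written down from the weights and the roots alone. We deduce formulas for all Betti numbers of the moduli space of $(d,d)$ curves on a quadric surface. We also show that the Betti numbers of the moduli spaces of hypersurfaces do not stabilise, and we find their order of growth.
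\end{abstract}
\maketitle

\section{Introduction}

Many compact moduli spaces are constructed as GIT quotients $M=X\git G$ of a smooth projective variety by a reductive group. A basic problem is to read off the topology of $M$ from the action. The aim of this paper is to do so for the ordinary rational cohomology ring of $M$, however singular the quotient may be.

When all semistable points are stable, $H^*(M)$ is the equivariant cohomology of the semistable locus. Its Betti numbers were computed by Kirwan \cite{Kir84}, and its ring structure was described by Ellingsrud and Str{\o}mme \cite{ES89} and by Brion \cite{Bri91}. In most moduli problems, however, there are strictly semistable points. Kirwan's method \cite{Kir85,Kir86} then computes two substitutes for $H^*(M)$: the cohomology of a partial desingularization, and the intersection cohomology of $M$. It has been carried out for hypersurfaces of small degree \cite{Kir89}, for cubic threefolds \cite{CMGHL}, and by Fortuna \cite{For18} for $(3,3)$ curves on $\PP^1\times\PP^1$, whose moduli space is the last non-trivial model of the Hassett--Keel program in genus four. For a recent general approach to intersection cohomology, see \cite{BDIKP}.

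Much less is known about $H^*(M)$ itself. For instance, the method gives the ordinary Betti numbers of Fortuna's nine-dimensional space only in degrees at least $12$. Complete descriptions are available in special situations, such as toric varieties \cite{Dan78} and moduli of rank two bundles on a curve \cite{CLM00}. To our knowledge there has been none for general $X$ and $G$.

We work with a smooth variety $Y$ on which $G$ acts with a proper good quotient $M$, the main example being $Y=X^{ss}$. Let $T\subset G$ be a maximal torus and $W=N_G(T)/T$. Choose a finite $W$-stable set $\calS$ of subtori of $T$ which contains the trivial torus and the identity components of all stabilisers $T_y$, for $y\in Y$. Set
\begin{equation}\label{eq:complex}
C^{p,q}:=\bigoplus_{S_0\supsetneq S_1\supsetneq\dots\supsetneq S_p}H^q_{T/S_p}(Y^{S_0}),\qquad S_i\in\calS .
\end{equation}
The differential $C^{p,q}\to C^{p+1,q}$ is given by
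\[ (\delta c)(S_0,\dots,S_{p+1})=\sum_{i=0}^{p+1}(-1)^i\,c(S_0,\dots,\widehat{S_i},\dots,S_{p+1}). \]
Here the first term is restricted from $Y^{S_1}$ to $Y^{S_0}$, and the last is pulled back along $T/S_{p+1}\to T/S_p$. The group $W$ acts on this complex, and cochains are multiplied by the Alexander--Whitney rule. Our main result is the following.

\begin{theorem}\label{thm:main}
Let a reductive group $G$ act on a smooth variety $Y$ with proper good quotient $M$. There are isomorphisms of Hodge structures
\[ \gr_q H^{p+q}(M)\cong H^p(C^{\bullet,q})^W, \]
where $\gr_q$ is the graded piece of weight $q$, and there is an isomorphism of graded algebras $H^*(M)\cong H^*(C)^W$. In particular, if $r$ is the largest dimension of a torus fixing a point of $Y$, then the weights of $H^i(M)$ lie between $i-r$ and $i$.
\end{theorem}

The terms of (\ref{eq:complex}) are equivariant cohomology groups of semistable loci, so they are computed by the first step of Kirwan's method. One needs no blow-up, no classification of polystable orbits and no knowledge of non-abelian stabilisers.

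For $X=\PP(V)$ everything becomes explicit. Let $E$ be the rational character space of $T$. Call a subspace $F\subseteq E$ a \textit{flat} if it is spanned by weights of $V$ or is equal to $E$; the zero subspace is a flat. For $\lambda\in E^\vee$ put
\[ e_{F,\lambda}:=\prod_{\beta\in F,\ \langle\lambda,\beta\rangle\le 0}(h+\beta)\ \in\ \Sym(F)[h], \]
where $\beta$ runs over the weights of $V$ with multiplicity. Let $I_F\subseteq\Sym(F)[h]$ be the smallest ideal which contains all $e_{F,\lambda}$ and is stable under the divided differences $\partial_\alpha f=(f-s_\alpha f)/\alpha$, for all roots $\alpha\in F$.

\begin{theorem}\label{thm:linear}
For every representation $V$ of a reductive group $G$, the cohomology ring of $\PP(V)\git G$ is the $W$-invariant part of the cohomology of the complex
\[ C^p=\bigoplus_{F_0\subsetneq\dots\subsetneq F_p}\Sym(F_p)[h]\big/(I_{F_0}), \]
where the sum is over chains of flats. A class in $H^p(C)^W$ of polynomial degree $j$ has cohomological degree $2j+p$ and Hodge type $(j,j)$.
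\end{theorem}

In general this is an answer in terms of finite linear algebra rather than a closed formula. That is to be expected, since already for toric varieties the Betti numbers are not combinatorial invariants \cite{McC89}. Still, the complex can be analysed in families of examples. We solve it for $(d,d)$ curves on $\PP^1\times\PP^1$ for every $d\geq 2$ (Theorem \ref{thm:dd}). For the moduli space $M_{n,d}$ of hypersurfaces of degree $d$ in $\PP^n$ we obtain the following.

\begin{theorem}\label{thm:hyper}
Fix $n\ge2$, and let $d\to\infty$.
\begin{enumerate}[(i)]
\item For every fixed $i$ one has $b_i(M_{n,d})=O(d^{n(n-1)})$. If $i\ge7$ is odd, then $b_i(M_{n,d})\asymp d^{n(n-1)}$.
\item The sum of all Betti numbers of $M_{n,d}$ is $\asymp d^{n(n+1)}$, and
\[ \sum_{i\le 2\dim M_{n,d}}\big|\,b_i(M_{n,d})-\dim H^i_G(X^{ss})\,\big|=O(d^{n(n+1)-1}), \]
where $X$ is the projective space of hypersurfaces and $G=\SL(n+1,\CC)$.
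\end{enumerate}
\end{theorem}

In each fixed degree the equivariant Betti numbers are bounded independently of $d$, and they vanish in odd degrees. So Kirwan's equivariant series describes the bulk of the cohomology of $M_{n,d}$, but not its low degree part.

The topological ingredients of the proof are classical. We use the retraction onto the Kempf--Ness set \cite{Nee85,Sch89} and Oliver's theorem on orbit spaces \cite{Oli76}. Reduction to the normaliser of a maximal torus and diagrams indexed by chains of subtori are familiar in rational equivariant topology (see \cite{Gre16}). The point here is that such a diagram can be realised by algebraic varieties with pure cohomology, so that it computes $H^*(M)$ with no higher differentials. The description of the ideals $I_F$ follows the ideas of \cite{ES89,Bri91}.

Section \ref{sec:background} collects the results on quotients that we use. Theorem \ref{thm:main} is proved in Section \ref{sec:general}, and Theorem \ref{thm:linear} in Section \ref{sec:linear}. Section \ref{sec:dd} treats $(d,d)$ curves and Section \ref{sec:hyper} treats hypersurfaces. We end by explaining where the odd classes come from.

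\subsection*{Notation and conventions}
Varieties are complex and separated, but may be reducible. Reductive groups may be disconnected. Cohomology has rational coefficients, $b_i$ is the $i$-th Betti number and $P_t$ is the Poincar\'e series. A cohomology ring is \textit{pure} if its degree $i$ part has weight $i$ for all $i$. We fix a maximal compact subgroup $K\subset G$ such that $T_c:=T\cap K$ is a maximal torus of $K$. We write $x_+:=\max(x,0)$, and $f\asymp g$ if $f=O(g)$ and $g=O(f)$.

\section{Background on GIT quotients}\label{sec:background}

Let $Y$ be a $G$-variety with good quotient $M$. We need four known results.

\begin{theorem}[\cite{Nee85,Sch89}]\label{thm:KN}
The map $Y/K\to M$ induces an isomorphism in cohomology.
\end{theorem}

For affine $Y$, the references show that $Y$ retracts $K$-equivariantly onto a subset whose orbit space is homeomorphic to $M$. The general case follows by Mayer--Vietoris, using a finite affine cover of $M$.

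\begin{theorem}[\cite{Oli76}]\label{thm:oliver}
If a compact Lie group acts smoothly on a compact $\QQ$-acyclic manifold, then the orbit space is $\QQ$-acyclic.
\end{theorem}

\begin{theorem}[\cite{Lun75}]\label{thm:luna}
Let $S\subseteq T$ be a subtorus and let $L$ be the identity component of its centraliser. Then $Y^S$ has a good quotient by $L$, which is finite over $M$.
\end{theorem}

Luna's statement concerns affine $Y$ and the normaliser of $S$. It is local on $M$, and $L$ has finite index in the normaliser. Applied to the affine cone over a linearised projective variety $X$, it also shows that $(X^{ss})^S$ is the semistable locus for the action of $L$ on $X^S$.

\begin{theorem}[\cite{Kir84,Kin24}]\label{thm:pure}
If $X$ is smooth and projective, the restriction $H^*_G(X)\to H^*_G(X^{ss})$ is surjective, so $H^*_G(X^{ss})$ is pure. More generally, $H^*_G(Y)$ is pure whenever $Y$ is smooth and $M$ is proper.
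\end{theorem}

The second assertion follows from Kinjo's theorem that the direct image of the constant sheaf along $[Y/G]\to M$ is pure. It is not needed when $Y=X^{ss}$.

Finally, for a connected reductive group $L$ with maximal torus $T$ and any $L$-variety $Z$, we have
\begin{equation}\label{eq:LH}
H^*_T(Z)=H^*(BT)\otimes_{H^*(BL)}H^*_L(Z).
\end{equation}

\section{Cohomology of the quotient}\label{sec:general}

In this Section we prove Theorem \ref{thm:main}. We first replace $G$ by $T$, then resolve the torus quotient by Borel constructions, and finally use weights.

\subsection{Reduction to the maximal torus}
Since $Y\to M$ is affine, the good quotient $Y\git T$ exists and is affine over $M$. It carries an action of $W$.

\begin{prop}\label{prop:abel}
Pull-back gives an isomorphism $H^*(M)\cong H^*(Y\git T)^W$.
\end{prop}

\begin{proof}
Let $N$ be the normaliser of $T_c$ in $K$. We have $H^*(Y/T_c)^W=H^*(Y/N)$. By Theorem \ref{thm:KN}, applied to $G$ and to $T$, it suffices to show that the proper map $Y/N\to Y/K$ induces an isomorphism in cohomology.

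Its fibre over the orbit of $y$ is the orbit space of the stabiliser $K_y$ acting on $K/N$. The group $N$ meets every component of $K$, so $K/N$ is the quotient of the flag manifold of $K^0$ by its Weyl group. The cohomology of the flag manifold is the regular representation of that group, so $K/N$ is $\QQ$-acyclic. By Theorem \ref{thm:oliver} all fibres are $\QQ$-acyclic, and the claim follows from the Leray spectral sequence.
\end{proof}

\subsection{Resolution by chains of subtori}
We shall use the following standard fact twice.

\begin{lemma}\label{lem:poset}
Let $P$ be a finite poset with least element $o$, and let $A$ be a covariant functor from $P$ to vector spaces. The complex $\bigoplus_{a_0<\dots<a_p}A(a_p)$ has cohomology $A(o)$, concentrated in degree zero.
\end{lemma}

\begin{proof}
A $0$-cocycle is determined by its value at $o$, which is arbitrary. In positive degrees a contracting homotopy sends $c$ to $(a_0,\dots,a_{p-1})\mapsto c(o,a_0,\dots,a_{p-1})$, read as zero if $a_0=o$.
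\end{proof}

\begin{prop}\label{prop:ss}
There is a multiplicative $W$-equivariant spectral sequence of mixed Hodge structures
\[ E_1^{p,q}=C^{p,q}\ \Longrightarrow\ H^{p+q}(Y\git T),\qquad d_1=\delta. \]
\end{prop}

\begin{proof}
It is enough to work in an arbitrary bounded range of degrees. Fix an integer $m$ much larger than these degrees. Choose a finite $W$-stable set $A$ of characters of $T$ which contains a basis of the character lattice of $T/S$ for every $S\in\calS$. Put
\[ U_S:=\prod_{\chi\in A,\ \chi|_S=1}(\CC^m\smallsetminus 0), \]
where $T$ scales each factor by the corresponding character. The space $U_S$ is $(2m-2)$-connected and $T/S$ acts freely on it. For $S'\supseteq S$ there is an equivariant projection $U_S\to U_{S'}$.

To a chain $\sigma=(S_0\supseteq\dots\supseteq S_p)$ we associate the variety
\[ Y_\sigma:=(Y^{S_0}\times U_{S_p})/(T/S_p). \]
These form a simplicial variety $Y_\bullet$ augmented to $Y\git T$, and $N_G(T)$ acts on the whole diagram. The skeletal spectral sequence of $Y_\bullet$ is a multiplicative spectral sequence of mixed Hodge structures \cite[\S 8.3]{Del74}. In our range its normalised first page is $(C,\delta)$. It remains to prove that $H^*(Y\git T)\to H^*(Y_\bullet)$ is an isomorphism in this range.

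Replace each $\CC^m\smallsetminus0$ by its unit sphere, and each torus in the quotient by its maximal compact subgroup. This changes $Y_\sigma$ by a homotopy equivalence, compatibly with the simplicial maps. We obtain a simplicial space with an augmentation $\rho$ to $Y/T_c$, which is proper on each term. By Theorem \ref{thm:KN}, it suffices to check that $\QQ\to R\rho_*\QQ$ is an isomorphism on stalks in our range.

Let $y\in Y$. The fibre of the term $\sigma$ over the orbit of $y$ is empty unless $S_0\subseteq T_y$. In that case its cohomology is $H^*(B(T_y/S_p))$ in our range. By proper base change, the stalk of $R\rho_*\QQ$ is computed by a spectral sequence with first page
\[ \bigoplus_{T_y^0\supseteq S_0\supsetneq\dots\supsetneq S_p}H^q(B(T_y/S_p)). \]
Order the tori $S\in\calS$ contained in $T_y$ by reverse inclusion. The least element is $T_y^0$. By Lemma \ref{lem:poset}, the second page is $H^*(B(T_y/T_y^0))=\QQ$, as required.
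\end{proof}

\subsection{Weights}
Now assume that $Y$ is smooth and $M$ is proper.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S\in\calS$. The fixed locus $Y^S$ is smooth, and by Theorem \ref{thm:luna} it has a proper good quotient by the connected centraliser $L$ of $S$. By Theorem \ref{thm:pure} and (\ref{eq:LH}), the ring $H^*_T(Y^S)$ is pure. Any subtorus $S'\subseteq S$ is a direct factor of $T$ and acts trivially on $Y^S$. Hence
\begin{equation}\label{eq:split}
H^*_T(Y^S)\cong H^*_{T/S'}(Y^S)\otimes H^*(BS').
\end{equation}
It follows that $C^{p,q}$ is pure of weight $q$.

For $k\ge2$, the differential $d_k$ in Proposition \ref{prop:ss} goes from weight $q$ to weight $q-k+1$, so it vanishes. Therefore the filtration on the abutment is the weight filtration, and
\[ \gr_qH^{p+q}(Y\git T)=H^p(C^{\bullet,q}), \]
compatibly with products. Taking $W$-invariants and using Proposition \ref{prop:abel} gives the first assertion.

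The weight filtration of rational mixed Hodge structures has a functorial splitting over $\QQ$, as vector spaces, which is compatible with tensor products \cite[\S 4]{CH20}. So the algebra $H^*(M)$ is isomorphic to its associated graded algebra. Finally, if $Y^{S_0}\ne\varnothing$ then $\dim S_0\le r$, so $C^{p,q}=0$ for $p>r$.
\end{proof}

\begin{cor}\label{cor:inj}
The weight $i$ quotient of $H^i(M)$ injects into $H^i_G(Y)$.
\end{cor}

\begin{proof}
By (\ref{eq:split}), a $0$-cocycle of $C$ is determined by its component at the trivial torus. That component is the pull-back to $H^*_T(Y)$ of the corresponding class on $M$.
\end{proof}

\begin{remark}
The bound on the weights is sharp. Let $\CC^*$ act diagonally on $(\PP^1)^4$, with the symmetric linearisation of $\mathcal O(1,1,1,1)$. There are six semistable fixed points. Thus $\dim C^{1,2}=6$, while $\dim C^{0,2}\le5$, and $H^3(M)$ has a non-zero piece of weight $2$. The product of $r$ copies has a class of weight $2r$ in degree $3r$.
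\end{remark}

\section{Quotients of projective spaces}\label{sec:linear}

In this Section we prove Theorem \ref{thm:linear}, and then remove the zero weight from the complex. Let $Y=\PP(V)^{ss}$. We denote by $h$ the equivariant hyperplane class.

\subsection{The terms of the complex}
For a flat $F$, let $S_F\subseteq T$ be the subtorus annihilated by $F$, and let $V_F$ be the sum of the weight spaces with weights in $F$. A torus which fixes a semistable point acts trivially on the corresponding line. Hence
\[ Y^{S_F}=Y_F:=Y\cap\PP(V_F). \]
For the same reason $T_y^0=S_F$, where $F$ is spanned by the weights occurring in $y$. So we may take $\calS=\{S_F\}$.

\begin{prop}\label{prop:ring}
One has $H^*_{T/S_F}(Y_F)=R_F:=\Sym(F)[h]/I_F$.
\end{prop}

\begin{proof}
If $V_F=0$, both sides vanish. Otherwise let $H$ be the quotient by $S_F$ of the connected centraliser of $S_F$. Its maximal torus is $T'=T/S_F$, and its roots are the roots of $G$ lying in $F$. By Theorem \ref{thm:luna}, $Y_F$ is the $H$-semistable locus of $\PP(V_F)$. By Theorem \ref{thm:pure} and (\ref{eq:LH}), the map
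\[ \Sym(F)[h]\longrightarrow H^*_{T'}(Y_F) \]
is surjective, and its kernel $J$ is generated by invariants of the Weyl group of $H$. So $J$ is stable under the operators $\partial_\alpha$.

Let $V_F^{\lambda>0}\subseteq V_F$ be the sum of the weight spaces on which $\lambda$ is positive. The polynomial $e_{F,\lambda}$ represents the class of $\PP(V_F^{\lambda>0})$, which consists of unstable points. If this subspace is empty, $e_{F,\lambda}$ is the defining relation of $H^*_{T'}(\PP(V_F))$. Hence $I_F\subseteq J$.

Conversely, fix a Borel subgroup $B\supseteq T'$ of $H$. By the Hilbert--Mumford criterion, the unstable locus is the union of the images of the finitely many smooth projective varieties
\[ Z_\lambda:=H\times_B\PP(V_F^{\lambda>0}),\qquad\lambda\text{ dominant}. \]
Apply \cite[Corollaire 8.2.8]{Del74} to smooth projective approximations of the Borel constructions for $T'$. It shows that the kernel of $H^*_{T'}(\PP(V_F))\to H^*_{T'}(Y_F)$ is the sum of the images of the Gysin maps from the $Z_\lambda$.

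By (\ref{eq:LH}), these images are generated over $\Sym(F)$ by the images of $H^*_H(Z_\lambda)=H^*_{T'}(\PP(V_F^{\lambda>0}))$. By the localisation formula on $H/B$, the class of a polynomial $f$ is sent to
\[ \pm\sum_{w}w\Big(\frac{f\,e_{F,\lambda}}{\prod_{\alpha>0}\alpha}\Big), \]
where $w$ and $\alpha$ run over the Weyl group and the positive roots of $H$. This is $\pm\partial_{w_0}(fe_{F,\lambda})$, where $\partial_{w_0}$ is the composition of divided differences along a reduced word for the longest element. It lies in $I_F$, so $J\subseteq I_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For flats $F\subseteq F'$, Proposition \ref{prop:ring} and (\ref{eq:split}) give
\[ H^*_{T/S_{F'}}(Y_F)=\Sym(F')\otimes_{\Sym(F)}R_F=\Sym(F')[h]/(I_F). \]
The generators are first Chern classes, and all maps in the complex respect them. We conclude by Theorem \ref{thm:main}.
\end{proof}

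\subsection{The zero weight}
Let $z:=\dim V^T$. Define $I'_F$, $R'_F$ and $C'$ in the same way as $I_F$, $R_F$ and $C$, but omitting the zero weight from the products $e_{F,\lambda}$. Since $h$ is $W$-invariant, $I_F=h^zI'_F$. Moreover $I_0'$ is the unit ideal, so only chains of non-zero flats contribute to $C'$.

\begin{cor}\label{cor:zero}
As bigraded $W$-modules, $H^*(C)\cong\QQ[h]/(h^z)\oplus h^zH^*(C')$.
\end{cor}

\begin{proof}
The subcomplex $h^zC$ is a shifted copy of $C'$. The quotient has terms $\Sym(F_p)[h]/(h^z)$, so its cohomology is $\QQ[h]/(h^z)$ by Lemma \ref{lem:poset}. The powers of $h$ lift to $0$-cocycles of $C$, so the connecting map vanishes.
\end{proof}

In particular, $\PP(V)\git G$ has the Betti numbers of $\PP^\infty$ in all degrees below $2\dim V^T$.

\section{Cohomology of the moduli space of $(d,d)$ curves in $\PP^1\times\PP^1$}\label{sec:dd}

Let $d\ge2$, let $G=(\SL(2,\CC)\times\SL(2,\CC))\rtimes\ZZ/2\ZZ$, and put
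\[ X=\PP H^0(\PP^1\times\PP^1,\mathcal O(d,d)),\qquad Q_d:=X\git G. \]
The weights are the integer points of the square $[-d,d]^2$ whose coordinates are congruent to $d$ modulo $2$. Each has multiplicity one. The roots lie on the two axes, and $W$ is the symmetry group of the square. We have $z=1$ for even $d$ and $z=0$ for odd $d$.

Put $m:=\lceil d/2\rceil$. For coprime integers $u>v>0$, let $a_{u,v}$ be the number of non-zero weights on the ray through $(u,v)$. For $i\ge0$ and $s\ge1$, write $k=\lceil i/2\rceil$ and define
\[ N(i,s):=\sum_{u,v}\min\big((a_{u,v}-k)_+,\,2s\big)+\min\Big(\Big\lceil\frac{(m-k)_+}{2}\Big\rceil,\,s\Big)+z\min\Big(\Big\lfloor\frac{(m-k)_+}{2}\Big\rfloor,\,s\Big). \]
Let $c_j$ be the coefficient of $q^j$ in $(1-q^2)^{-1}(1-q^4)^{-1}$, so that $c_j=\dim(\Sym^jE)^W$. In this Section we prove the following.

\begin{theorem}\label{thm:dd}
For $j\ge1$, the groups $H^{2j}(Q_d)$ and $H^{2j+1}(Q_d)$ have Hodge type $(j,j)$, and
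\begin{align*}
b_{2j+1}(Q_d)&=\sum\big(N(i,s)-c_{2s}\big)_+,\\
b_{2j}(Q_d)&=\dim H^{2j}_G(X^{ss})-zc_j-\sum\min\big(N(i,s),c_{2s}\big).
\end{align*}
Both sums run over $i\ge0$ and $s\ge1$ with $i+2s=j-z$.
\end{theorem}

The equivariant Betti numbers appearing here are given by Kirwan's formula \cite{Kir84}.

\subsection{The contribution of a line}
Let $F$ be a one-dimensional flat with generator $x$, containing $2a$ non-zero weights. Then $R'_F$ is a quotient of $\QQ[x,h]$.

\begin{lemma}\label{lem:line}
One has $h^iR'_F/h^{i+1}R'_F\cong\QQ[x]/(x^{e_F(i)})$, where
\[ e_F(i)=\begin{cases}(a-\lceil i/2\rceil)_+&\text{if $F$ is not an axis},\\[2pt] 2\big\lfloor (a-\lceil i/2\rceil)_+/2\big\rfloor&\text{if $F$ is an axis}.\end{cases} \]
\end{lemma}

\begin{proof}
Let $P$ be the product of the factors $h+\beta$ over the non-zero weights on one ray of $F$. Write $P=P_0+xP_1$ with $P_0,P_1\in\QQ[x^2,h]$.

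The ring $A=\QQ[x,h]/(P_0,xP_1)$ is the cohomology of the quotient of $\PP^{2a-1}$ by $\CC^*$, acting with the non-zero weights of $F$. This quotient is a projective orbifold of dimension $2a-2$, and $h$ is an ample class. We have $A/hA=\QQ[x]/(x^a)$. By the hard Lefschetz theorem, $h^iA/h^{i+1}A$ has as a basis the monomials $h^ix^l$ with $i\le2(a-1-l)$. If $F$ is not an axis, then $R'_F=A$ and we are done.

If $F$ is an axis, then $I'_F=(P_0,P_1)$. So $R'_F=B\oplus xB$, where $B=\QQ[x^2,h]/(P_0,P_1)$. Multiplication by $x$ identifies $B$, as a $\QQ[h]$-module, with the part of $A$ which is odd in $x$. The second formula follows.
\end{proof}

For the two diagonals $a=m$, and they have the largest value of $e_F(i)$ for every $i$.

\subsection{Cohomology of $Q_d$}

\begin{proof}[Proof of Theorem \ref{thm:dd}]
By Corollary \ref{cor:zero} we may work with $C'$, which has two terms. For each line $F$ choose a generator $x_F$ and a non-zero orthogonal vector $y_F$. The component of $C'$ at the chain $F\subset E$ is $R'_F[y_F]$. After cancelling the summands $R'_F$, the complex becomes
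\[ R'_E\longrightarrow D:=\bigoplus_F R'_F[y_F]/R'_F. \]
So we need the rank, on $W$-invariants, of the $\QQ[h]$-linear map $\varphi:\Sym(E)[h]\to D$.

Filter both sides by powers of $h$. Consider the $i$-th graded piece in total degree $i+t$. By Lemma \ref{lem:line}, the induced map is
\[ \varphi_{i,t}:\Sym^tE\longrightarrow\bigoplus_F\Sym^tE\big/\big(x_F^{\min(e_F(i),t)}\big). \]
This restricts binary forms of degree $t$ to a divisor on $\PP^1$ of degree $n(i,t)=\sum_F\min(e_F(i),t)$. It is injective if $n(i,t)\ge t+1$, and surjective if $n(i,t)\le t+1$.

\textit{Claim: if $\varphi_{i,t}$ is not injective, then $\varphi_{i+l,t-l}$ is surjective for all $0\le l\le t$.}

Indeed, we have $n(i,t)\le t$, and we may assume $t\ge1$. The two diagonals contribute equally to $n(i,t)$, so their common value $e_F(i)$ is less than $t$. The same then holds for all lines, and $\sum_Fe_F(i)\le t$. If $e_F(i+l)=0$ for the diagonals, the target of $\varphi_{i+l,t-l}$ is zero. Otherwise $e_F$ has dropped by at least $(l-1)/2$ on each diagonal, and has not increased elsewhere. Hence $n(i+l,t-l)\le t-l+1$, which proves the Claim.

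So in each total degree there is an $i_0$ such that the graded maps are injective for $i<i_0$ and surjective for $i\ge i_0$. Then $\varphi$ is surjective on the multiples of $h^{i_0}$ and injective modulo them. Its rank is therefore the sum of the ranks of the graded maps. The same is true on $W$-invariants.

Since $-1\in W$, only even values $t=2s$ contribute, and for $s=0$ the target is zero. The invariants of the source have dimension $c_{2s}$. In the target, an orbit of lines with stabiliser $\{\pm1\}$ contributes $\min(e_F(i),2s)$. For the diagonals, and for the axes when $d$ is even, the stabiliser changes the signs of $x_F$ and $y_F$ independently. Each of these two orbits contributes $\min(\lceil e_F(i)/2\rceil,s)$. The total is $N(i,s)$.

Hence $\varphi_{i,2s}$ has rank $\min(N(i,s),c_{2s})$ on invariants, which gives the odd Betti numbers. The even ones follow from Corollary \ref{cor:zero} and the equality
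\[ \dim H^{2j}_G(X^{ss})=\dim(R_E)^W_j=zc_j+\dim(R'_E)^W_{j-z}.\qedhere \]
\end{proof}

The first cases are listed in Table \ref{tab:odd}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|l}
$d$&$\dim Q_d$&odd part of $P_t(Q_d)$\\ \hline\rule{0pt}{2.5ex}
$3$&$9$&$t^5$\\
$4$&$18$&$2t^7+t^{11}+t^{15}$\\
$5$&$29$&$3t^5+3t^9+3t^{13}+2t^{17}+2t^{21}+t^{25}+t^{29}$
\end{tabular}
\caption{Odd cohomology of the moduli space of $(d,d)$ curves.}\label{tab:odd}
\end{table}

\begin{remark}
The case $d=3$ can be checked against \cite{For18}. By \cite[Proposition 3.1]{For18}, the numbers $\dim H^{2j}_G(X^{ss})$ for $j\geq0$ are
\[ 1,1,2,2,4,4,5,3,4,2,3,1,3,1,\dots \]
The corrections in Theorem \ref{thm:dd} are $0,0,1,1,3,1,3,1,\dots$, so
\[ P_t(Q_3)=1+t^2+t^4+t^5+t^6+t^8+3t^{10}+2t^{12}+2t^{14}+t^{16}+t^{18}. \]
The two infinite sequences cancel above degree $18$, as they must. In degrees at least $12$ we recover the Betti numbers found by Fortuna.
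\end{remark}

\section{Cohomology of the moduli space of hypersurfaces}\label{sec:hyper}

In this Section we prove Theorem \ref{thm:hyper}. Let $G=\SL(n+1,\CC)$ with $n\ge2$, and let $V$ be the space of forms of degree $d$. Let $v_0,\dots,v_n$ be the weights of the variables, so that $\sum v_i=0$. Denote by $\Lambda$ the lattice they generate and by $\Delta$ their convex hull. Define $\deg:\Lambda\to\ZZ/(n+1)\ZZ$ by $\deg v_i=1$. The weights of $V$ are the points of $\Lambda\cap d\Delta$ of degree $d$, each with multiplicity one. All implied constants are independent of $d$.

\subsection{Betti numbers in a fixed degree}
The odd classes will come from hyperplanes containing very few weights.

\begin{lemma}\label{lem:count}
There is a constant $c>0$ such that, for large $d$, at least $c\,d^{n(n-1)}$ flats $F$ of dimension $n-1$ have the following properties:
\begin{enumerate}[(i)]
\item $F$ contains no root, and its stabiliser in $W$ is trivial;
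\item $F$ contains at most $n+2$ weights, and their convex hull is a neighbourhood of $0$ in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_i=v_i$ for $1\le i<n$ and $u_n=(v_0+v_n)/2$. Then
\begin{equation}\label{eq:circuit}
u_1+\dots+u_{n-1}+2u_n=0.
\end{equation}
The span of the $u_i$ meets $\Delta$ in their convex hull. A point of this simplex lies in the lattice generated by the $u_i$ exactly when its barycentric coordinates are congruent to $(s,\dots,s,2s)$ modulo $\ZZ^n$, for some $s\in[0,1)$. The value $s=0$ gives the $n$ vertices. For $s>0$ we need $(n-1)s+\{2s\}=1$, where the braces denote the fractional part. This equation has at most two solutions. So the lattice has at most $n+2$ points in $\Delta$.

Now shrink the $u_i$ slightly and perturb them. We obtain a non-empty bounded open set $\Omega$ of independent tuples $(u_2,\dots,u_n)$ with the following properties. If $u_1$ is defined by (\ref{eq:circuit}), then all $u_i$ lie in $\Delta$. They generate a lattice with at most $n+2$ points in $\Delta$. Their span satisfies (i); this holds generically, because no non-trivial element of $W$ acts as a scalar when $n\ge2$.

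Consider the tuples $(\beta_2,\dots,\beta_n)\in d\Omega$ of points of $\Lambda$ of degree $d$ which generate a saturated sublattice. Saturation means that the tuple has full rank modulo every prime. The tuples of smaller rank form a subvariety of codimension two. Full rank is compatible with the degree condition at every prime, since an affine hyperplane in $\mathbb F_p^n$ contains $n-1$ independent vectors. By the geometric sieve \cite[Theorem 3.3]{Bha14}, the proportion of tuples which drop rank modulo some prime larger than $p_0$ is $O(1/p_0+1/d)$. The product of the local densities is positive, so there are $\asymp d^{n(n-1)}$ saturated tuples.

For such a tuple, the vector $\beta_1$ defined by (\ref{eq:circuit}) has degree $-nd\equiv d$. So $\beta_1,\dots,\beta_n$ are weights, and $0$ is an interior point of their convex hull in their span $F$. By saturation, $F$ contains at most $n+2$ weights. In particular each $F$ arises from at most $(n+2)^{n-1}$ tuples.
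\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper} (i)]
There are $O(d^n)$ weights. A chain of flats is determined by the dimensions of its members and an ordered list of at most $n-1$ weights. So there are $O(d^{n(n-1)})$ chains. In a fixed polynomial degree, each summand of the complex in Theorem \ref{thm:linear} has bounded dimension. This proves the upper bound.

Let $j\ge3$, and let $F$ be as in Lemma \ref{lem:count}. Since $F$ contains no root, $Y_F$ is the semistable locus of $\PP(V_F)$ for the torus $T/S_F$. By (ii) it has stable points, and $Y_F\git T$ is an irreducible projective variety of some dimension $k\le2$.

A multiple of $h$ descends to an ample class on this variety. So $h^k\ne0$ in $R_F$, by Corollary \ref{cor:inj} applied to $T/S_F$. For a flat $F'\subsetneq F$, the variety $Y_{F'}\git T$ is a proper closed subvariety of $Y_F\git T$, possibly empty. Hence $h^k=0$ in $R_{F'}$.

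Choose $y\in E\smallsetminus F$. Let $\gamma_F\in C^1$ be the cochain supported on the chain $F\subset E$ with value
\[ h^ky^{j-k}\in R_F[y]. \]
Its coboundary can be non-zero only on chains $F'\subsetneq F\subset E$, and there it vanishes. So $\gamma_F$ is a cocycle. Since $j>k$, its value is non-zero modulo $R_F$.

Choose one such $F$ in each $W$-orbit, and form the invariant cocycles $\sum_{w\in W}w\gamma_F$. Suppose that a linear combination of them equals $\delta u$. Reducing the component at $F\subset E$ modulo $R_F$, we see that its coefficients are determined by the single element $u(E)\in(R_E)_j$. This space has dimension at most $\binom{n+j}{n}$. Therefore
\[ b_{2j+1}(M_{n,d})\ \ge\ \frac{c\,d^{n(n-1)}}{(n+1)!}-\binom{n+j}{n}.\qedhere \]
\end{proof}

\subsection{The total Betti number}
Let $B$ be the ball centred at $0$ whose radius is twice the largest norm of a weight. For a subspace $F\subseteq E$ put $\nu_F:=\#(\Lambda\cap F\cap B)$, and let $\nu:=\nu_E$. Then $\nu\asymp d^n$ and $\dim V_F\le\nu_F$. If $F\ne E$, then $\nu_F=O(d^{n-1})$.

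\begin{lemma}\label{lem:sum}
For every flat $F'$ and every $l\ge0$ one has $\sum_F\nu_F^{\,l}=O(\nu^l)$, where $F$ runs over the flats which contain $F'$ and satisfy $\dim F/F'=l$. The constant does not depend on $F'$.
\end{lemma}

\begin{proof}
Let $U$ be a proper subspace of a flat $F$, and choose a weight $\beta\in F\smallsetminus U$. The ball $B$ is covered by a bounded number of translates of $\frac14B$, so $\nu_U=O(\#(\Lambda\cap U\cap\frac12B))$. Translation by $\beta$ sends $\Lambda\cap U\cap\frac12B$ into $(F\smallsetminus U)\cap B$. So a fixed positive proportion of $\Lambda\cap F\cap B$ lies outside $U$.

It follows that a fixed positive proportion of the $l$-tuples in $\Lambda\cap F\cap B$ span $F$ together with $F'$. Each $l$-tuple in $\Lambda\cap B$ is counted in this way for at most one $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper} (ii)]
Let $\partial Y_F$ be the union of the $Y_{F'}$ with $F'\subsetneq F$. The torus $T/S_F$ acts with finite stabilisers on $Y_F\smallsetminus\partial Y_F$, so
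\[ D_F:=H^*(Y_F/T_c,\partial Y_F/T_c)\cong H^*_{T/S_F}(Y_F,\partial Y_F). \]
This vanishes in degrees above $2\nu_F$. Filter $\partial Y_F$ by the dimension of the flats. The relative cohomology groups of this filtration are the sums of the $D_{F'}$ for the orbit space, and of the $D_{F'}\otimes\Sym(F/F')$ in equivariant cohomology. Moreover $R_F$ is a quotient of a polynomial ring in $\dim F+1$ variables. The exact sequence of the pair therefore gives
\[ \dim D_F=O\Big(\nu_F^{\dim F+1}+\sum_{F'\subsetneq F}\dim D_{F'}\cdot\nu_F^{\dim F/F'}\Big). \]
Put $\Theta:=\sum_{F\ne E}\dim D_F\cdot\nu^{\dim E/F}$. Iterating the last estimate, we find
\[ \Theta=O\Big(\sum_{\substack{F_0\subsetneq\dots\subsetneq F_p=E\\ p\ge1}}\nu_{F_0}^{\dim F_0+1}\prod_{i=1}^p\nu_{F_i}^{\dim F_i/F_{i-1}}\Big). \]
Bound one factor $\nu_{F_0}$ by $O(d^{n-1})$, and sum over $F_{p-1},\dots,F_0$ in this order using Lemma \ref{lem:sum}. This gives
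\[ \Theta=O(d^{n-1}\nu^n)=O(d^{n(n+1)-1}). \]

The map $H^*(Y/T_c)\to H^*_T(Y)$ is an isomorphism relative to $\partial Y_E$. In degrees at most $2\nu$, the groups $H^*(\partial Y_E/T_c)$ and $H^*_T(\partial Y_E)$ have total dimension $O(\Theta)$. So the same bound holds for the kernel and cokernel of this map in those degrees. By Proposition \ref{prop:abel}, its $W$-invariant part is $H^*(M_{n,d})\to H^*_G(X^{ss})$. This proves the error estimate.

It remains to estimate the equivariant Betti numbers. The ring $H^*_G(X^{ss})$ is a quotient of $\Sym(E)^W[h]$, which is a polynomial ring in $n+1$ variables. So it has dimension $O(d^{n(n+1)})$ in degrees at most $2\dim M_{n,d}$.

On the other hand, every closed half-space bounded by a hyperplane through $0$ contains at least $c'd^n$ weights, for a fixed $c'>0$ and large $d$. By the proof of Proposition \ref{prop:ring}, the ideal $I_E$ vanishes in polynomial degrees below $c'd^n-\binom{n+1}{2}$. This gives a lower bound of the same order, and the statement on the total Betti number follows.
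\end{proof}

\subsection{Geometric interpretation}
A class on $M$ pulls back to an equivariant class which restricts trivially, in positive degree, to the classifying space of every stabiliser. Each family of polystable points with a $\CC^*$ of automorphisms thus imposes linear conditions on $H^*_G(X^{ss})$. In the examples above, the odd cohomology records the linear relations among these conditions.

For $(3,3)$ curves there are two such families, the D-curves and the A-curves of \cite{For18}. They correspond to the diagonals of the square and to the orbit of the line through $(3,1)$. Each imposes one condition on the two-dimensional space $H^4_G(X^{ss})$. The class $h^2$ satisfies both, so the two conditions are proportional, and this relation accounts for $H^5(Q_3)\cong\QQ(-2)$. For hypersurfaces of large degree the number of such families grows, while $H^{2j}_G(X^{ss})$ stays bounded. This is the source of the classes in Theorem \ref{thm:hyper} (i).

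\end{document}
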